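\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\medskip\noindent{\it Proof\/}:\ \ }{\hfill Q.E.D.\par\medskip}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\WW}{\widetilde{W}^m\times\widetilde{W}_n}

\title{\bf Path representation of birational\\ affine Weyl group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

This paper grew out of a simple question. When the generators of an affine Weyl group act by explicit birational formulas, how does an arbitrary element act?

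Noumi and Yamada \cite[Theorem 4.2]{NY} realized the product $\WW$ of extended affine Weyl groups of types $A^{(1)}_{m-1}$ and $A^{(1)}_{n-1}$ by subtraction-free transformations of an $m\times n$ matrix $X=(x^i_j)$. The simple reflections are the birational $R$-matrices for adjacent rows and columns, and the translations define the $q$-Painlev\'e systems of \cite{KNY}. As far as we know, closed formulas have been available only for special elements of one factor. The basic translations are written down in \cite{KNY}, and the cycles $r_{j-1}\cdots r_i$ in \cite{LP}. Chepuri and Lin \cite{CL} added the transpositions and some related permutations, and posed the case of a general element of $S_m$ as their main problem.

\medskip
Our aim is to answer this question for the whole group $\WW$. The link is provided by the matrix $\Phi$ of path sums, which is used in \cite[Section 3]{NY} for the RSK correspondence. We show that, in the limit of a large rectangle, {\em the birational action is the permutation of the rows and columns of $\Phi$}. For every $g=(w,v)\in\WW$ this gives a formula
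$$
g(x^i_j)=(\mbox{explicit monomial})\cdot
\frac{F(I_{i-1},J_{j-1})\,F(I_i,J_j)}{F(I_{i-1},J_j)\,F(I_i,J_{j-1})},
$$
where $I_i=w(\BZ_{>i})$, $J_j=v(\BZ_{>j})$, and $F(I,J)$ is a generating series of nonintersecting paths times a product of hook factors (Theorem \ref{thm:main}). The right-hand side depends only on the permutations $w,v$, so the theorem of Noumi and Yamada is a corollary. We also express $F(I,J)$ as a determinant of finite sums (Theorem \ref{thm:det}), which settles the problem of \cite{CL}.

For $(m,n)\ne(2,2)$ the formula is in lowest terms: each $F(I,J)$ is $1$ or an irreducible polynomial, and the four factors are coprime (Theorem \ref{thm:irr}). From this we obtain the exact degree of $g(x^i_j)$ when the row and column products are held fixed (Theorem \ref{thm:deg}). In particular the degrees in these $q$-Painlev\'e systems grow quadratically.

Several ingredients have precedents. Without periodicity, formulas by minors for all elements of a finite Weyl group appear in the chamber ansatz \cite{BFZ} and for Pitman-type transforms \cite{BBO}. The invariance of multi-path sums under the periodic $R$-matrix is studied in \cite{E}. Our bilinear relation is of Hirota-Miwa type \cite{KNY}, like the $QQ$-system solved by formal series in \cite{FH}, and determinant formulas in the differential case go back to \cite{Y}. Our path families are the two-leg box configurations of \cite{PT}, to which condensation is applied in \cite{JWY}. That the action is governed by {\em some} polynomials is to be expected from its cluster realization \cite{ILP}, \cite{MOT}, which we use only to show that the coefficients are nonnegative when $m,n\ge3$. The method of Section 3 follows the use of blow-ups in \cite{TT} and \cite{GHK}; quadratic growth is derived in \cite{TT} for another class of Weyl groups.

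\bigskip\noindent
{\sl Notes:}\ \ Our path formula is positive but infinite, and our determinant formula is finite but contains signs. We do not have a finite rule without signs for general $F(I,J)$. We prove in Section 4.3 that the most natural kind of such a rule, a sum over the order ideals of a finite poset, does not exist.

\tableofcontents

\section{Preliminaries}

In this section we recall the birational action and define the path sums. Throughout, $m,n\ge2$.

\subsection{The birational action}

Let $x^i_j$ ($i,j\in\BZ$) be variables subject to $x^{i+m}_j=q^{-1}x^i_j$ and $x^i_{j+n}=p^{-1}x^i_j$. We denote by $\CL$ the ring of Laurent polynomials over $\BQ$ in $p$, $q$ and $x^i_j$ ($1\le i\le m$, $1\le j\le n$), and by $\CK$ its field of fractions. We write $a\sim b$ if $a/b$ is a Laurent monomial with coefficient $1$. Set
$$
y^i_j=\frac{x^{i+1}_{j+1}}{x^i_j},\qquad
f^i_j=\sum_{s=j}^{j+n-1}y^i_{j+1}\cdots y^i_s,\qquad
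\theta^i_j=\frac{y^i_jf^i_j}{f^i_{j-1}},
$$
where the term $s=j$ is $1$. These are periodic in both indices. For $k\in\BZ/m\BZ$ define
\begin{equation}\label{eq:r}
r_k(x^i_j)=x^i_j\,\theta^i_j,\qquad r_k(x^{i+1}_j)=x^{i+1}_j/\theta^i_j\qquad(i\equiv k \bmod m),
\end{equation}
the other rows being fixed, and put $\omega(x^i_j)=x^{i+1}_j$. The automorphisms $s_l$ ($l\in\BZ/n\BZ$) and $\pi$ are obtained by {\em transposition}, which exchanges rows with columns and $p$ with $q$. This is the action of \cite[Section 4.1]{NY}, since the polynomial $P^i_j$ there equals $x^{i+1}_{j+1}x^i_{j+1}\cdots x^i_{j+n}f^i_j$.

We also put $\rho_i=p^{-i}x^i_1\cdots x^i_n$ and $\sigma_j=q^{-j}x^1_j\cdots x^m_j$. Fix $k$, drop the upper index $k$, and write $r=r_k$ and $A=y_1\cdots y_n=\rho_{k+1}/\rho_k$. Then
\begin{equation}\label{eq:f}
f_{j-1}-y_jf_j=1-A,\qquad \theta_j=1-\frac{1-A}{f_{j-1}}.
\end{equation}
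Since $A\ne1$, the recurrence $u_{j-1}-y_ju_j=c$ has the unique $n$-periodic solution $u_j=cf_j/(1-A)$. We have
\begin{equation}\label{eq:rf}
r(y_j)=\frac{f_{j-1}}{y_{j+1}f_{j+1}},\qquad r(A)=A^{-1},\qquad r(f_j)=\frac{y_{j+1}f_{j+1}}{A}.
\end{equation}
The first two formulas are immediate, and the third holds because both sides solve $u_{j-1}-r(y_j)u_j=1-A^{-1}$. It follows that $r(\theta_j)=1/\theta_j$ and $r^2=1$.

To $r_k$ we attach the permutation of $\BZ$ which exchanges $i$ and $i+1$ for all $i\equiv k$, and to $\omega$ the shift $i\mapsto i+1$. We do the same for $s_l$ and $\pi$ on a second copy of $\BZ$. A product $g$ of generators thus determines a pair $(w,v)$ of permutations with $w(i+m)=w(i)+m$ and $v(j+n)=v(j)+n$. These pairs form the group $\WW$. Checking on generators, we see that
\begin{equation}\label{eq:rho}
g(\rho_c/\rho_a)=\rho_{w(c)}/\rho_{w(a)}.
\end{equation}

Finally, we grade $\CL$ by $\deg x^i_j=i+j$, $\deg p=-n$, $\deg q=-m$, so that every $y^i_j$ has degree $2$. Elements of $\CK$ are expanded in increasing degree, and all series and limits below are understood in this formal sense.

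\subsection{Infinite families of nonintersecting paths}

By a {\em Maya set} we mean a subset $I=\{a_1<a_2<\cdots\}$ of $\BZ$ which is bounded below and contains all large integers. We can write $a_r=i+r-\lambda_r$ for a unique integer $i$, the {\em charge}, and a unique partition $\lambda$. Let $J=\{b_1<b_2<\cdots\}$, $b_r=j+r-\mu_r$, be a second Maya set.

We draw $\BZ^2$ as a matrix and attach the weight $x^a_b$ to the vertex $(a,b)$. Paths move upward or rightward. Consider a path which comes from infinity along column $b$ and leaves for infinity along row $a$. The simplest one is the {\em hook}, which turns once, at $(a,b)$. Any other is obtained from the hook by a finite Young diagram $\nu\subset(a,b)+\BN^2$ with corner $(a,b)$: adding a cell $(s,t)$ to $\nu$ replaces the vertex $(s,t)$ of the path by $(s+1,t+1)$. The weight of the path relative to the hook is therefore $y^\nu=\prod_{(s,t)\in\nu}y^s_t$. We define
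\begin{equation}\label{eq:Z}
Z(I,J)=\sum_{(\gamma_1,\gamma_2,\ldots)}y^{\nu_1}y^{\nu_2}\cdots,
\end{equation}
summed over all families of nonintersecting paths $\gamma_r$ from column $b_r$ to row $a_r$, almost all of which are hooks. Here $\nu_r$ is the diagram of $\gamma_r$.

Suppose that $\lambda$ and $\mu$ have at most $\ell$ parts. If $r>\ell$ and $\gamma_{r+1}$ is a hook, then so is $\gamma_r$. Otherwise $\gamma_r$ would enter the quadrant $(a_r+1,b_r+1)+\BN^2$, whose border is $\gamma_{r+1}$. Hence only $\gamma_1,\ldots,\gamma_\ell$ can move, and \eqref{eq:Z} is a well-defined series with constant term $1$. We set
\begin{equation}\label{eq:F}
F(I,J)=D(I)\,D'(J)\,Z(I,J),\qquad
D(I)=\prod_{a\in I,\ c\notin I,\ a<c}\Bigl(1-\frac{\rho_c}{\rho_a}\Bigr),
\end{equation}
where $D'$ is defined in the same way with $\sigma$ in place of $\rho$. The product $D(I)$ has one factor for each cell of $\lambda$.

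\begin{example}\label{ex:rpp}\rm
Let $\mu=\emptyset$, and let $T(r,s)$ be the number of cells of $\nu_r$ in row $i+r-s$. The paths are nonintersecting exactly when $T$ is a reverse plane partition of shape $\lambda$. Thus
$$
Z(I,J)=\sum_T\ \prod_{(r,s)\in\lambda}\ \prod_{t=0}^{T(r,s)-1}y^{i+r-s}_{j+r+t}.
$$
For $\lambda=(1)$ this gives $F(I,J)=f^i_j$. The permutations treated in \cite{LP} and \cite{CL} lead only to hook shapes $\lambda$.
\end{example}

\section{The action of an arbitrary element}

In this section we identify the birational action with the permutation of rows and columns of a matrix of path sums, and then make the result finite.

\subsection{Permuting the matrix of path sums}

For a large integer $N$, let $\varphi^a_b$ ($a\le N$, $b\le 2N$) be the sum of weights over all paths $(N,b)\to(a,2N)$. Up to a rotation of the lattice, $\Phi=(\varphi^a_b)$ is the matrix of \cite[Theorem 3.2]{NY}. If $a_1,\ldots,a_s$ are the elements of $I$ not exceeding $N$, we put
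$$
\tau_N(I,J)=\det\Phi^{a_1,\ldots,a_s}_{b_1,\ldots,b_s}.
$$
We also put $h_{I,J}(a,b)=\min\{\#I_{\le a},\#J_{\le b}\}$.

\begin{lemma}\label{lem:limit}
We have
$$
\tau_N(I,J)=Z_N(I,J)\prod_{a\le N,\ b\le2N}(x^a_b)^{h_{I,J}(a,b)-h_{I,J}(a-1,b-1)},
$$
where $Z_N(I,J)\to Z(I,J)$ as $N\to\infty$.
\end{lemma}
\begin{proof}
By \cite{GV}, the minor is the sum of weights over all nonintersecting paths $(N,b_r)\to(a_r,2N)$, $r=1,\ldots,s$. The number of quadrants $(a_r,b_r)+\BN^2$ which contain $(a,b)$ is $h_{I,J}(a,b)$. Hence the displayed monomial is the weight of the family of hooks. Each finite family extends to a family in \eqref{eq:Z} by adding rays and the remaining hooks, and each family in \eqref{eq:Z} arises in this way for all large $N$.
\end{proof}

Given $(w,v)\in\WW$, set $I_i=w(\BZ_{>i})$ and $J_j=v(\BZ_{>j})$. Pairs $(I_i,J_j)$ arising in this way will be called {\em admissible}. For fixed $(i,j)$, put $\chi(a,b)=1$ if
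$$
a\ge w(i),\qquad b\ge v(j),\qquad \#(I_i)_{\le a}=\#(J_j)_{\le b},
$$
and $\chi(a,b)=0$ otherwise. Outside a finite set, $\chi$ is the indicator function of a diagonal ray. Therefore
$$
K^i_j=\prod_{a,b}(x^a_b)^{\chi(a,b)-\chi(a-1,b-1)}
$$
is a finite product.

\begin{theorem}\label{thm:main}
Let $g$ be any product of the generators $r_k,\omega,s_l,\pi$, and let $(w,v)$ be the associated permutations. Then, for all $i,j\in\BZ$,
\begin{align}
g(x^i_j)&=\lim_{N\to\infty}
\frac{\tau_N(I_{i-1},J_{j-1})\,\tau_N(I_i,J_j)}{\tau_N(I_{i-1},J_j)\,\tau_N(I_i,J_{j-1})}\label{eq:main1}\\
&=K^i_j\,\frac{F(I_{i-1},J_{j-1})\,F(I_i,J_j)}{F(I_{i-1},J_j)\,F(I_i,J_{j-1})}.\label{eq:main2}
\end{align}
Moreover, with $I'=I_{i+1}\cup\{w(i)\}$, we have
\begin{equation}\label{eq:key}
g(f^i_j)\sim\frac{F(I',J_j)\,F(I_i,J_{j+1})}{F(I_{i-1},J_j)\,F(I_{i+1},J_{j+1})}.
\end{equation}
\end{theorem}
\begin{proof}
We have $I_{i-1}=I_i\cup\{w(i)\}$ and $J_{j-1}=J_j\cup\{v(j)\}$. It follows that
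$$
h_{I_{i-1},J_{j-1}}+h_{I_i,J_j}-h_{I_{i-1},J_j}-h_{I_i,J_{j-1}}=\chi.
$$
The factors $D,D'$ cancel in \eqref{eq:main2}, so Lemma \ref{lem:limit} shows that the limit exists and equals \eqref{eq:main2}. This expression is symmetric under transposition, and it equals $x^i_j$ for $g=1$. If it is valid for $g$, then it is valid for $g\omega^{\pm1}$ by a shift of $i$. Hence it suffices to assume it for $g$ and to prove it for $gr_k$.

Fix $i\equiv k$. The passage from $w$ to $wr_k$ replaces $I_i$ by $I'$, and does not change the sets $I_a$ with $a\not\equiv k$. Write $\tau^a_b=\tau_N(I_a,J_b)$ and $\tau'_j=\tau_N(I',J_j)$. Apply the Desnanot-Jacobi identity to the square matrix with determinant $\tau^{i-1}_{j-1}$, distinguishing the rows $w(i),w(i+1)$, the column $v(j)$ and the last column. This gives
$$
\tau'_{j-1}\tau^i_j-\tau^i_{j-1}\tau'_j=\epsilon\,\tau^{i-1}_{j-1}\tau^{i+1}_j,
$$
where $\epsilon=\pm1$ is the sign of $w(i+1)-w(i)$. Equivalently,
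\begin{equation}\label{eq:u}
u_{j-1}-Y_ju_j=\epsilon,\qquad
u_j=\frac{\tau'_j\,\tau^i_{j+1}}{\tau^{i-1}_j\tau^{i+1}_{j+1}},\qquad
Y_j=\frac{\tau^i_{j-1}\tau^{i-1}_j\tau^{i+1}_{j+1}}{\tau^{i-1}_{j-1}\tau^{i+1}_j\tau^i_{j+1}}.
\end{equation}
By the hypothesis on $g$, $Y_j$ tends to $g(y^i_j)$.

We claim that $u_j$ has a limit which is $n$-periodic in $j$. Consider
$$
\eta=h_{I',J_j}+h_{I_i,J_{j+1}}-h_{I_{i-1},J_j}-h_{I_{i+1},J_{j+1}}.
$$
It vanishes if $a$ or $b$ is very negative. If one of $a,b$ is bounded and the other is large, the four minima are attained on the same side and cancel. If both are large, $\eta$ has the form
$$
\min\{\alpha+1,\beta+1\}+\min\{\alpha+1,\beta\}-\min\{\alpha+2,\beta+1\}-\min\{\alpha,\beta\}=0.
$$
So $\eta$ has finite support, and by Lemma \ref{lem:limit}
\begin{equation}\label{eq:ulim}
\lim u_j=\prod_{a,b}(y^a_b)^{-\eta(a,b)}\cdot
\frac{Z(I',J_j)\,Z(I_i,J_{j+1})}{Z(I_{i-1},J_j)\,Z(I_{i+1},J_{j+1})}.
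\end{equation}
This is periodic because $J_{j+n}=J_j+n$ and $y^a_{b+n}=y^a_b$.

By the uniqueness of the periodic solution of \eqref{eq:u}, and by \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:usol}
\lim u_j=\frac{\epsilon\,g(f^i_j)}{1-\rho_{w(i+1)}/\rho_{w(i)}}.
\end{equation}
Now replacing $I_i$ by $I'$ multiplies the right-hand side of \eqref{eq:main1} in row $i$ by
$$
\lim\frac{\tau'_j\tau^i_{j-1}}{\tau'_{j-1}\tau^i_j}=\lim\frac{Y_ju_j}{u_{j-1}}=g(\theta^i_j),
$$
and it divides the one in row $i+1$ by the same quantity. In view of \eqref{eq:r}, this proves the formula for $gr_k$.

Finally, let $a<c$ be the two numbers $w(i),w(i+1)$. Counting the factors, we find
$$
\frac{D(I')D(I_i)}{D(I_{i-1})D(I_{i+1})}=1-\frac{\rho_c}{\rho_a}
\sim\epsilon\Bigl(1-\frac{\rho_{w(i+1)}}{\rho_{w(i)}}\Bigr).
$$
Together with \eqref{eq:ulim} and \eqref{eq:usol}, this gives \eqref{eq:key}.
\end{proof}

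In particular $g$ depends only on $(w,v)$, which is \cite[Theorem 4.2]{NY}. We write $g=wv$ from now on. Formula \eqref{eq:key} and its transpose determine all admissible $F(I,J)$ recursively, starting from $F(\BZ_{>i},\BZ_{>j})=1$. Hence these are subtraction-free rational functions, and \eqref{eq:main2} can be specialized to any positive values of $p,q$, such as $p=q=1$.

\subsection{A finite determinant formula}

Let $I,J$ have charges $i,j$, and let $\lambda,\mu$ have at most $\ell$ parts. Put $i^*=i+\ell$ and $j^*=j+\ell$. For $a\le i^*$ and $b\le j^*$, consider a diagram $\nu$ with corner $(a,b)$ which does not contain $(i^*,j^*)$. It splits into three parts: $\nu^0$ in the rectangle $[a,i^*)\times[b,j^*)$, $\nu^E$ in the columns $\ge j^*$, and $\nu^S$ in the rows $\ge i^*$. Let $u(\nu)$ and $u'(\nu)$ be the numbers of rows and of columns of the rectangle which are contained in $\nu^0$; a row or column of length zero counts as contained.

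We call $\nu$ {\em restricted} if $\nu^E$ has fewer than $n$ columns of each height and $\nu^S$ has fewer than $m$ rows of each length. There are finitely many restricted diagrams. Define
$$
\zeta^a_b=\sum_{\nu\ \mathrm{restricted}}y^\nu
\prod_{s=1}^{u(\nu)}\frac1{1-\rho_{a+s}/\rho_a}\ \prod_{t=1}^{u'(\nu)}\frac1{1-\sigma_{b+t}/\sigma_b},
$$
and let $H^a_b=x^a_b\prod_{a<s\le i^*}x^s_b\prod_{b<t\le j^*}x^a_t$.

\begin{theorem}\label{thm:det}
For any Maya sets $I,J$,
$$
F(I,J)=\frac{D(I)\,D'(J)}{H^{a_1}_{b_1}\cdots H^{a_\ell}_{b_\ell}}\
\det\bigl(H^{a_r}_{b_s}\,\zeta^{a_r}_{b_s}\bigr)_{r,s=1}^{\ell}.
$$
\end{theorem}
\begin{proof}
In \eqref{eq:Z} the paths $\gamma_r$ with $r>\ell$ are hooks, and they fill the quadrant $(i^*+1,j^*+1)+\BN^2$. A path avoids this quadrant exactly when its diagram does not contain $(i^*,j^*)$. Apply \cite{GV} to $\gamma_1,\ldots,\gamma_\ell$ in the complement of the quadrant, truncated as in Lemma \ref{lem:limit}. The weight of the hook at $(a,b)$ is $H^a_b$ times a function of $a$ and a function of $b$, and these two functions cancel in the normalization. We thus obtain the stated formula with $\zeta^a_b$ replaced by the sum of $y^\nu$ over all $\nu\not\ni(i^*,j^*)$.

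For a given $\nu^0$, the part $\nu^E$ is an arbitrary diagram with at most $u(\nu)$ rows. It is obtained uniquely from a restricted one by inserting blocks of $n$ columns of heights $s\le u(\nu)$. Each such block lengthens the first $s$ rows by $n$, and so multiplies the weight by $\rho_{a+s}/\rho_a$. The same applies independently to $\nu^S$. Summing the geometric series gives $\zeta^a_b$.
\end{proof}

\begin{example}\label{ex:22}\rm
For $\lambda=\mu=(1)$ we get
$$
F=\Bigl(1-\frac{\rho_{i+1}}{\rho_i}\Bigr)\Bigl(1-\frac{\sigma_{j+1}}{\sigma_j}\Bigr)
+y^i_j\,f^i_j\sum_{s=i}^{i+m-1}y^{i+1}_j\cdots y^s_j .
$$
When $m=n=2$ this equals $(1+y^i_j)(1+y^i_jy^i_{j+1}y^{i+1}_j)$. So this case must be excluded from Theorem \ref{thm:irr} below.
\end{example}

\section{Regularity and irreducibility}

In this section we show that \eqref{eq:main2} is a reduced fraction of polynomials. From now on we assume $(m,n)\ne(2,2)$.

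\subsection{An invariant set of valuations}

All valuations of $\CK$ below are discrete, are trivial on $\BQ$, and vanish on $p$ and $q$. We write $[\,\cdot\,]$ for the indicator of a condition. For $(i,j)\in\BZ/m\BZ\times\BZ/n\BZ$, let $d^a_b=[a\equiv i]\,[b\equiv j]$. We say that a valuation $\val$ is {\em of type} $(i,j)$ if
$$
\val(x^a_b)=d^{a-1}_{b-1}+d^a_b-d^{a-1}_b-d^a_{b-1}\quad\mbox{for all }a,b,
\qquad \val(1+y^i_j)\ge1.
$$
As $(m,n)\neq(2,2)$, the values $\val(x^a_b)$ determine $(i,j)$.

Choose monomial coordinates $z_1=x^i_j$, $z_2=y^i_j$, $z_3,\ldots$ of $\CL$ such that $z_2,z_3,\ldots$ have value $0$ under the rule above. Let $\val_{i,j}$ be the valuation given by the lowest total degree in $z_1$ and $1+z_2$. It is of type $(i,j)$, and
\begin{equation}\label{eq:min}
\val\ge\val_{i,j}\ \mbox{ on }\CL\quad\mbox{for every $\val$ of type $(i,j)$}.
\end{equation}
Let $\CV$ consist of the $\val_{i,j}$ and of the valuations $\ord_P$ for the primes $P$ of $\CL$. We define $d(\val_{i,j})$ to be the array $d$ above, and we put $d(\ord_P)=0$. These definitions are symmetric under transposition.

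\begin{lemma}\label{lem:val}
Let $\val\in\CV$ and $d=d(\val)$. Then $\val\circ r_k\in\CV$. The array $d'=d(\val\circ r_k)$ agrees with $d$ outside the rows $\equiv k$, and
\begin{equation}\label{eq:valf}
\val(f^k_t)=(d')^k_t+d^k_{t+1}-d^{k-1}_t-d^{k+1}_{t+1}\qquad(t\in\BZ).
\end{equation}
\end{lemma}
\begin{proof}
We use the notation of \eqref{eq:f} and \eqref{eq:rf}. The variables $y_1,\ldots,y_n$ are part of a system of monomial coordinates of $\CL$. The polynomial $f_t$ involves all of them except $y_t$, and is linear in $y_{t-1}$ with a unit coefficient. So $f_1,\ldots,f_n$ are distinct primes. The ring $R=\CL[1/f_1,\ldots,1/f_n]$ is stable under $r$. If two valuations agree on all $f_t$, an inequality between them on $\CL$ extends to $R$. Note also that
$$
\val(y_t)=o_t-o_{t-1},\qquad o_t=d^{k-1}_t+d^{k+1}_{t+1}-d^k_t-d^k_{t+1},
$$
so that the term $y_{t+1}\cdots y_s$ of $f_t$ has value $o_s-o_t$. There are three cases.

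\smallskip
(1) The involution $r$ permutes the primes of $R$. This proves the lemma for $\ord_P$ when $P$ is none of the $f_t$.

\smallskip
(2) We show that $r$ exchanges $\ord_{f_j}$ and $\val=\val_{k,j}$. We have $\ord_{f_j}(\theta_t)=[t\equiv j]-[t\equiv j+1]$, and by \eqref{eq:f} and \eqref{eq:rf}
$$
r(1+y_j)=\frac{(1+y_j)f_j}{y_{j+1}f_{j+1}}.
$$
Hence $\ord_{f_j}\circ r$ is of type $(k,j)$. By \eqref{eq:min} and \eqref{eq:rf} we get $\val(f_t)\le[t\equiv j-1]$.

On the other hand, $o_t=-[t\equiv j-1]-[t\equiv j]$. If $t\equiv j$, all terms of $f_t$ have nonnegative value. If $t\not\equiv j$, the two terms with $s\equiv j-1,j$ add up to a monomial times $1+y_j$, so $\val(f_t)\ge-o_t$. Therefore $\val(f_t)=[t\equiv j-1]$, and $\ord_{f_j}\circ r\ge\val$ on $R$.

These values give $\val(\theta_t)=[t\equiv j+1]-[t\equiv j]$. Hence $\val(r(x^a_b))=0$ for all $a,b$, while $\val(r(f_t))=[t\equiv j]$. Thus $\val\circ r\ge\ord_{f_j}$ on $R$. Since $r^2=1$, the two inequalities give $\val\circ r=\ord_{f_j}$. Formula \eqref{eq:valf} for both valuations follows from the values just found.

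\smallskip
(3) Let $\val=\val_{i,j}$ with $i\not\equiv k$. Then
$$
o_t=[i\equiv k-1]\,[t\equiv j]+[i\equiv k+1]\,[t\equiv j-1],
$$
and $\min_t o_t=0$ because $(m,n)\ne(2,2)$. The terms of $f_t$ of smallest value therefore have value $-o_t$.

Their sum is not divisible by $1+y^i_j$. Indeed, if it were, the ratio of two terms of $f_t$ would be a nonzero power of $y^i_j$. Comparing the $x$-variables, we would get $y^k_s=(y^i_j)^{\pm1}$ for some $s$, and this forces $i\equiv k$ or $m=n=2$. Hence $\val(f_t)=-o_t$. It follows that $\val(\theta_t)=0$ and $\val(r(f_t))=\val(f_t)$.

By \eqref{eq:r}, $r$ multiplies $y^i_j$ by $\theta_j$ if $i\equiv k+1$, and by $\theta_{j+1}$ if $i\equiv k-1$ (by both if $m=2$). Otherwise it fixes $y^i_j$. By \eqref{eq:f} we have $\val(\theta_{t+1}-1)\ge o_t$, and so $\val(r(y^i_j)-y^i_j)\ge1$. Thus $\val\circ r$ is of type $(i,j)$, and $\val\circ r\ge\val$ on $R$. Since $r^2=1$, we get $\val\circ r=\val$. Formula \eqref{eq:valf} is the equality $\val(f_t)=-o_t$.
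\end{proof}

\subsection{The polynomials $F(I,J)$}

\begin{theorem}\label{thm:irr}
For every admissible pair, $F(I,J)$ is a polynomial in the $y$-variables with integer coefficients. It is a prime of $\CL$ unless $\lambda=\mu=\emptyset$, in which case it is $1$. For fixed $(w,v)$, the polynomials $F(I_i,J_j)$ with $1\le i\le m$, $1\le j\le n$ are pairwise coprime.
\end{theorem}
\begin{proof}
The elements $\omega$ and $\pi$ only shift the indices, so we may assume that $g=wv$ is a product of simple reflections. For any prime $P$ of $\CL$, we claim that
\begin{equation}\label{eq:ord}
\ord_P\,F(I_i,J_j)=d(\ord_P\circ g)^i_j.
\end{equation}
This is clear for $g=1$. It passes from $g$ to $gr_k$ by comparing \eqref{eq:key} with \eqref{eq:valf} for $\val=\ord_P\circ g$. It passes to $gs_l$ by transposition.

The right-hand side of \eqref{eq:ord} is nonnegative, so $F(I_i,J_j)\in\CL$ and the series \eqref{eq:F} terminates. The right-hand side is nonzero only if $\ord_P\circ g=\val_{i,j}$, and then it is $1$. For a given $(i,j)$ at most one $P$ has this property, and for a given $P$ at most one $(i,j)$ does. So the $F(I_i,J_j)$ are pairwise coprime, and each is a unit or a prime.

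Let $r$ be the largest index with $\lambda_r+\mu_r>0$. Then there is a family in \eqref{eq:Z} in which $\nu_r$ is a single cell and the other diagrams are empty. The monomials in the hook factors have degree at least $4$, so $F$ has nonzero components in degrees $0$ and $2$. Hence it is not a unit.
\end{proof}

\begin{proposition}\label{prop:pos}
If $m,n\ge3$, every admissible $F(I,J)$ has nonnegative coefficients.
\end{proposition}
\begin{proof}
Consider the quiver on $\BZ/m\BZ\times\BZ/n\BZ$ with arrows $(i,j)\to(i,j+1)$, $(i,j)\to(i+1,j)$ and $(i+1,j+1)\to(i,j)$. We use two known results.

(a) (\cite{ILP}, \cite[Section 3]{MOT}.) There is a sequence of mutations in row $k$ which, after a transposition of two vertices, preserves the quiver. It acts on the $Y$-variables as $r_k$ acts on the $y^i_j$. It acts on the coefficient-free cluster variables by $t^k_j\mapsto t^k_j(\Omega_1+\cdots+\Omega_n)$, where $\Omega_s=t^{k-1}_st^{k+1}_{s+1}/(t^k_st^k_{s+1})$.

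(b) (\cite{FZ}, \cite{DWZ}, \cite{LS}.) After any sequence of mutations, each cluster variable is a monomial times $\CF_\alpha(\hat y)$, the exponents of the $t$-variables being independent of the coefficients. Each $Y$-variable is a monomial times $\prod_\alpha\CF_\alpha^{\,b_{\alpha\beta}}$, where $(b_{\alpha\beta})$ is the final exchange matrix. The $F$-polynomials $\CF_\alpha$ have constant term $1$ and nonnegative integer coefficients.

Let $\CF_1,\ldots,\CF_n$ be the $F$-polynomials of the sequence in (a); they involve only $y^k_1,\ldots,y^k_n$. The rule $y^{k+1}_j\mapsto y^{k+1}_j\theta^k_j$ gives $\CF_j/\CF_{j-1}=f^k_j/f^k_{j-1}$. So $\CF_j=c\,f^k_j$ for a polynomial $c$ independent of $j$. Putting $t=1$ in (a), we see that $\CF_j$ has at most $n$ terms. If $c$ involved $y^k_j$, the Newton polytope of $c\,f^k_j$ would have dimension $n$, hence more than $n$ vertices. Thus $c=1$.

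Without coefficients we have $\hat y^k_s=\Omega_s/\Omega_{s-1}$, so $\sum_s\Omega_s=\Omega_jf^k_j(\hat y)$. Hence, with principal coefficients, the new cluster variable is $t^k_j\Omega_jf^k_j(\hat y)$ up to a monomial in the coefficients. Apply this at the seed reached by $g$, and put the initial cluster variables equal to $1$. We find that the $F$-polynomials satisfy the recursion \eqref{eq:key}, and likewise its transpose. They have constant term $1$, so they specialize to the $F(I_i,J_j)$.
\end{proof}

\section{Degrees and combinatorial formulas}

In this section we pass to piecewise linear functions. As in \cite[Section 1.3]{NY}, we denote by $M(G)$ the function of real $x^i_j,p,q$ obtained from a subtraction-free $G$ by replacing $(+,\times)$ with $(\max,+)$. Newton polytopes add under products. Hence, if $G$ is also a Laurent polynomial, $M(G)$ is the maximum over its monomials.

\subsection{The exact degree}

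In the $q$-Painlev\'e systems, $p,q,\rho_i,\sigma_j$ are the parameters. Let $\xi$ be an $m\times n$ integer matrix with zero row and column sums, extended periodically. The substitution $x^i_j\mapsto z^{\xi^i_j}x^i_j$ preserves the parameters. For $G\in\CK$, we denote by $\deg_\xi G$ the degree of the resulting rational function of $z$ over $\CK$.

Let $\alpha_k$ be the difference between the maximum and the minimum of the periodic sequence $e_t=\sum_{s=1}^t(\xi^{k+1}_{s+1}-\xi^k_s)$. Define $\beta_l$ by transposition. For Maya sets $I,J$ of charges $i,j$, put
$$
L(I)=\sum_{(r,s)\in\lambda}\alpha_{i+r-s},\qquad L'(J)=\sum_{(r,s)\in\mu}\beta_{j+r-s}.
$$

\begin{theorem}\label{thm:deg}
For any product $wv$ of simple reflections,
$$
\deg_\xi wv(x^i_j)=|\xi^i_j|+L(I_{i-1})+L(I_i)+L'(J_{j-1})+L'(J_j).
$$
In particular, let $w(a)=a+m\kappa_a$ and $v(b)=b+n\kappa'_b$ be translations, with $\sum_{a=1}^m\kappa_a=\sum_{b=1}^n\kappa'_b=0$. Then
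$$
\deg_\xi(wv)^N(x^i_j)=N^2\Bigl(\sum_{a=1}^m\kappa_a^2\sum_{k=1}^m\alpha_k+\sum_{b=1}^n\kappa_b'^{\,2}\sum_{l=1}^n\beta_l\Bigr)+O(N).
$$
\end{theorem}
\begin{proof}
For subtraction-free $G$, put $\wid(G)=M(G)(\xi)+M(G)(-\xi)$, evaluated at $p=q=0$. This is additive on products and vanishes on monomials. For a Laurent polynomial it is the number of zeros with $z\ne0,\infty$. We have $M(f^k_j)(\xi)=\max_te_t-e_j$. Hence $\wid(f^k_j)=\alpha_k$ and $M(\theta^k_j)(\pm\xi)=0$. So the piecewise linear reflections fix $\pm\xi$, and $\wid(wv(f^k_j))=\alpha_k$.

Choose a function $\Delta$ on $\BZ$ with $\Delta(a+1)-\Delta(a)=\alpha_a$. For large $C$,
\begin{equation}\label{eq:L}
L(I)=\sum_{i<a\le C}\Delta(a)-\sum_{a\in I,\ a\le C}\Delta(a).
\end{equation}
This gives $L(I')+L(I_i)-L(I_{i-1})-L(I_{i+1})=\alpha_i$. By \eqref{eq:key}, its transpose and induction, we conclude that $\wid F(I_i,J_j)=L(I_i)+L'(J_j)$.

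The substitution is an automorphism of $\CL[z^{\pm1}]$. Hence, by Theorem \ref{thm:irr} and Gauss's lemma, the numerator and the denominator of \eqref{eq:main2} remain coprime in $\CK[z^{\pm1}]$. The number of zeros of $wv(x^i_j)$ with $z\ne0,\infty$ is therefore $\wid F(I_{i-1},J_{j-1})+\wid F(I_i,J_j)$. Since $\pm\xi$ are fixed, the function behaves like $z^{\xi^i_j}$ at both $0$ and $\infty$. This contributes $|\xi^i_j|$ further zeros, which proves the first formula.

For a translation, $I_i=\{a+mt\mid i<a\le i+m,\ t\ge\kappa_a\}$. Then \eqref{eq:L} gives
$$
L(I_i)=\sum_{a=i+1}^{i+m}\Bigl(\kappa_a\Delta(a)+\frac{\kappa_a(\kappa_a-1)}2\sum_{k=1}^m\alpha_k\Bigr),
$$
and the second formula follows.
\end{proof}

For $wv\ne1$, the coefficient of $N^2$ is positive unless $\xi$ is constant along the diagonals.

\subsection{The piecewise linear action}

\begin{theorem}\label{thm:PL}
The piecewise linear action of $(w,v)\in\WW$ is
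$$
x^i_j\ \longmapsto\ M(K^i_j)+T^{i-1}_{j-1}+T^i_j-T^{i-1}_j-T^i_{j-1},
$$
where $T^i_j$ is the maximum over the monomials of $F(I_i,J_j)$. Suppose that, at a given real point, $M(\rho_c)\le M(\rho_a)$ for each factor of $D(I_i)$ and $M(\sigma_c)\le M(\sigma_a)$ for each factor of $D'(J_j)$. Then
$$
T^i_j=\max_{(\gamma_1,\gamma_2,\ldots)}\ \sum_{r}\ \sum_{(s,t)\in\nu_r}(x^{s+1}_{t+1}-x^s_t),
$$
the maximum being taken over the path families in \eqref{eq:Z}.
\end{theorem}
\begin{proof}
The first statement follows from Theorems \ref{thm:main} and \ref{thm:irr}. For the second, note that every family contributes a monomial to $Z$, since the coefficients are positive. By $F=DD'Z$ and $Z=F/(DD')$, each monomial of either one of $F,Z$ is a monomial of the other times a product of ratios $\rho_c/\rho_a$ and $\sigma_c/\sigma_a$ occurring in $D$ and $D'$. These ratios have nonpositive values, so the two maxima are equal.
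\end{proof}

For $p=q=0$, the hypothesis holds for all $(w,v)\in S_m\times S_n$ whenever the row sums and the column sums of $X$ are weakly decreasing.

\subsection{On finite positive formulas}

The polynomial $f^i_j$ is the generating function of the order ideals of a chain, and $Z(I,J)$ is that of the finite ideals of an infinite poset of cells. One might hope that each $F(I,J)$ enumerates the ideals of a finite poset. This already fails for $\lambda=(2,2)$, the smallest shape which is not a hook.

\begin{proposition}\label{prop:no}
Let $m\ge4$, $n=3$, $I=\{1,2,5,6,7,\ldots\}$ and $J=\BZ_{>0}$. Then $F(I,J)$ is not the generating function of the order ideals of any finite poset labelled by the variables $y^k_j$ $(k=1,2,3)$.
\end{proposition}
\begin{proof}
These nine variables are algebraically independent. Specialize $y^1_j=a$, $y^2_j=b$, $y^3_j=c$. By Example \ref{ex:rpp} and the hook product formula for reverse plane partitions \cite{G}, $Z$ becomes $\prod(1-u)^{-1}$, taken over $u=b,ab,bc,abc$. Hence $F$ becomes
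$$
\prod(1+u+u^2)\equiv(1+b+b^2)(1+ab+bc+abc+ab^2c)\mod(a^2,c^2).
$$
Suppose that such a poset exists. It has a unique minimal element $\beta_1$, and the nonempty ideals containing only the label $b$ are $\{\beta_1\}$ and $B=\{\beta_1,\beta_2\}$.

There is one ideal of each weight $ab$, $ab^2$, $ab^3$, and there is none of any other weight $ab^k$. Since ideals are closed under union, these three are $\{\beta_1,\alpha\}$, $B\cup\{\alpha\}$ and $U=B\cup\{\alpha,\beta'\}$. The ideal generated by $\beta'$ must be $U$. In the same way, the ideal of weight $b^3c$ is $U'=B\cup\{\gamma,\beta''\}$, and it is generated by $\beta''\neq\beta'$. So the two ideals of weight $ab^3c$ are $U\cup\{\gamma\}$ and $U'\cup\{\alpha\}$.

Let $V$ be an ideal of weight $ab^2c$. If $\beta_2\notin V$, then $V\cup B$ has weight $ab^3c$. In that case $V$ contains $\beta'$ or $\beta''$, and hence $\beta_2$, which is absurd. Thus $V\supset B$. A minimal element of $V\setminus B$ is $\alpha$ or $\gamma$, say $\alpha$. Then $V\cup U$ has weight $ab^3c$, and so $\gamma\in V$. Hence $V=B\cup\{\alpha,\gamma\}$ is the only ideal of weight $ab^2c$. But the coefficient of $ab^2c$ is $2$.
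\end{proof}

A finite rule without signs for the coefficients of $F(I,J)$ must therefore be of another kind. We leave it as an open problem.

\end{document}
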